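# The method of images for linear kinetic equations in the half-space: large-time asymptotics to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin, Mischler and Mouhot proved upper bounds of order $t^{-1/2-d/4}$ in $L^2$ and $t^{-1-d/2}$ in weighted $L^\infty$ for three linear kinetic equations in a half-space with absorbing boundary. We replace these bounds by pointwise asymptotics of the Green function, in every dimension and uniformly in both spatial points. The Green function is asymptotic to the Dirichlet heat kernel evaluated in explicit harmonic coordinates. For reflection-symmetric equilibria the error is smaller than the leading order by a factor $t^{-1}$, which is sharp, and we obtain an expansion to all orders. We deduce the asymptotic profile of solutions and the exact constants in both decay rates.

## 1. Introduction

### 1.1 Setting

Let $\mathbb R^d_+=\{x=(x_1,x'):x_1>0\}$, and let $\mathcal V$ be a ball, $\mathbb S^{d-1}$ or $\mathbb R^d$. We consider
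$$\partial_tf+v\cdot\nabla_xf=\mathcal Lf\quad\text{on }\mathbb R^d_+\times\mathcal V,\qquad f=0\quad\text{for }x_1=0,\ v_1>0. \tag{1}$$
Let $M>0$ be the equilibrium. Put $\mu=M\,dv$, $m=dx\,\mu(dv)$ and $Lg=M^{-1}\mathcal L(Mg)$. We treat three models.

* **(R) Relaxation:** $Lg=\mu(g)-g$. The probability $\mu$ is centred, has covariance $\sigma^2\mathrm{Id}$ and all moments, and $\hat\mu\in L^r(\mathbb R^d)$ for some $r<\infty$. The last condition holds for every bounded density on $\mathbb R^d$, and for the uniform law on $\mathbb S^{d-1}$, $d\ge2$.
* **(FP) Fokker–Planck:** $L=\Delta_v-v\cdot\nabla_v$, with $\mu$ standard Gaussian and $\sigma^2=1$.
* **(LB) Laplace–Beltrami:** $L=\Delta_{\mathbb S^{d-1}}$, $d\ge2$, with $\mu$ uniform and $\sigma^2=1/d$.

These include the models of [BMM]. We have $Lv=-\gamma v$, with $\gamma=1,1,d-1$ respectively. Put $D=\sigma^2/\gamma$.

A model is *symmetric* if $\mu$ is invariant under each reflection $v_i\mapsto-v_i$. Only (R) can fail to be symmetric. Put $\kappa=1$ for symmetric models and $\kappa=1/2$ otherwise.

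Let $V_t$ be the Markov process generated by $L$. Set $X_t=x+\int_0^tV_s\,ds$, $Z_t=(X_t,V_t)$, and
$$\tau=\inf\{t\ge0:X^1_t\le0\},\qquad P_tg(z)=\mathbb E_z[g(Z_t);\tau>t].$$
A check denotes the corresponding object for the transport $-v\cdot\nabla_x$. It is built from the velocity process $-V$ and evaluated at $(x,-v)$. Reversibility of $V$ gives $P_t^*=\check P_t$ in $L^2(m)$. We use throughout the standard representation of the solution of (1),
$$f_t=M\,P_t^*(f_0/M).$$

### 1.2 Previous results

Write $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$ and
$$\|f\|_{L^1_1}=\|\langle x_1,v\rangle f\|_{L^1},\quad \|f\|_{L^2_\omega}=\|\omega f\|_{L^2},\quad \|f\|_{L^\infty_{-1,\omega}}=\|\omega f/\langle x_1,v\rangle\|_{L^\infty}.$$
The best result I know for (1) is [BMM, Theorem 1]. For their admissible weights $\omega(v)$, it states that
$$\|f_t\|_{\mathcal X}\le C\langle t\rangle^{-\nu}\|f_0\|_{L^1_1}+Ce^{-ct}\|f_0\|_{\mathcal X}, \tag{2}$$
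where $(\mathcal X,\nu)$ is $(L^2_\omega,\frac12+\frac d4)$ or $(L^\infty_{-1,\omega},1+\frac d2)$. For $d=1$ they also prove that the exponents are optimal, and give two-sided pointwise bounds on one interval of fixed length. They obtain no asymptotic profile, and note that antisymmetrisation does not seem available for kinetic equations.

The closest results elsewhere are the following.

* In the whole space, [CMT] proves convergence to the Gaussian profile with relative error $t^{-1/3}$ for Gaussian relaxation and $t^{-1/2}$ for (FP).
* First passage for (FP) in one dimension is analysed in [MW, SS]. Boundary estimates for the equation without friction are in [HLW].
* Leading-order conditioned local limit theorems are known for real-valued walks driven by finite Markov chains [GLL] or by random matrices [GQX].
* Higher-order expansions are known for one-dimensional walks with independent increments [DTW, T].

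### 1.3 New results

Let $\Gamma_t(x)=(4\pi Dt)^{-d/2}e^{-|x|^2/(4Dt)}$ and $\bar y=(-y_1,y')$. The Dirichlet heat kernel is
$$q_t(x,y)=\Gamma_t(x-y)-\Gamma_t(x-\bar y).$$
Write $z=(x,v)$ and $\tilde z=(y,w)$. Define
$$h(z)=x_1+\gamma^{-1}\big(v_1-\mathbb E_zV^1_\tau\big),\qquad h_j=\int_0^\infty P_s(v_jh)\,ds\quad(2\le j\le d). \tag{3}$$
For nonsymmetric models set $h_j=0$ instead. We will show that these functions are well defined and that $h>0$ for $x_1>0$. The *harmonic coordinates* are
$$H(z)=\big(h,\ x_2+h_2/h,\ \dots,\ x_d+h_d/h\big).$$
For (FP), independence of the components of $V$ gives $H=(h,x'+v')$. For symmetric models $\check H(x,v)=H(x,-v)$.

Let $\theta_t(x)=\min\{1,(1+x_1)/\sqrt t\}$. A kernel is $\mathcal O(\eta_t)$ if for every $N$ there are $C,k$ such that its modulus is at most
$$C\,\eta_t\,\langle v\rangle^k\langle w\rangle^k\;t^{-d/2}\,\theta_t(x)\,\theta_t(y)\,\Big\langle\frac{x-y}{\sqrt t}\Big\rangle^{-N}$$
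almost everywhere. The kernel $q_t$ is $\mathcal O(1)$, which is the size corresponding to (2).

**Theorem 1.** For large $t$ there is a decomposition into nonnegative kernels
$$P_t(z,d\tilde z)=p_t(z,\tilde z)\,m(d\tilde z)+R_t(z,d\tilde z),$$
where $\|R_t\|_{L^2(m)\to L^2(m)}\le Ce^{-ct}$ and $R_t1+R_t^*1\le Ce^{-ct}\langle v\rangle$, with the following properties.

**(a)** For every model and every dimension,
$$p_t(z,\tilde z)=q_t\big(H(z),\check H(\tilde z)\big)+\mathcal O(t^{-\kappa}).$$

**(b)** For symmetric models and every $n\ge1$,
$$p_t=(\mathcal I_n\otimes\check{\mathcal I}_n)\,q^n_t+\mathcal O(t^{-n/2}).$$
Here $q^n_t$ is the antisymmetrised fundamental solution of a constant-coefficient parabolic equation. The operator $\mathcal I_n$, defined in (12), is a finite sum of derivatives with time-independent polynomial and boundary-layer coefficients.

**(c)** For (FP), the factor $t^{-1}$ in (a) cannot be replaced by $o(t^{-1})$.

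For example, let $\tilde f_t(\tilde z)=M(w)\int q_t(H(z),\check H(\tilde z))f_0(z)\,dz$ and $\omega=M^{-1/2}$. Part (a) and Minkowski's inequality give, for some $k$,
$$\|f_t-\tilde f_t\|_{L^2_\omega}\le Ct^{-\frac12-\frac d4-\kappa}\|\langle x_1\rangle\langle v\rangle^kf_0\|_{L^1}+Ce^{-ct}\|f_0\|_{L^2_\omega}.$$
With the kernel in (b), the gain $\kappa$ over (2) becomes $n/2$.

Put $\mathcal N=\int hf_0\,dz$ and $\mathcal D_t(x)=\frac{x_1}{Dt}\Gamma_t(x)$.

**Corollary 2.** Suppose $f_0\ne0$ and $0\le f_0\le C_NM\langle x\rangle^{-N}$ for all $N$. Let $x_*=\mathcal N^{-1}\int(0,H')\,hf_0\,dz$. For every $N$ there are $C,k$ such that, for large $t$,
$$\Big|\frac{f_t(z)}{M(v)}-\mathcal N\,\mathcal D_t\big(\check H(z)-x_*\big)\Big|\le C\langle v\rangle^k\,t^{-\frac{d+1}2-\kappa}\,\theta_t(x)\,\langle x/\sqrt t\rangle^{-N}.$$

**Corollary 3.** Let $(\mathcal X,\nu)$ satisfy (2), and suppose $\omega M\langle v\rangle^k$ is bounded for every $k$. Put $F_t=M\check h\,\Gamma_t/(Dt)$. For every $f_0\in L^1_1\cap\mathcal X$,
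$$t^\nu\|f_t-\mathcal NF_t\|_{\mathcal X}\to0.$$
In the two cases, respectively,
$$t^{\frac12+\frac d4}\|f_t\|_{L^2_\omega}\to\frac{|\mathcal N|\,\|\omega M\|_{L^2(\mathcal V)}}{\sqrt{2D}\,(8\pi D)^{d/4}},\qquad t^{1+\frac d2}\|f_t\|_{L^\infty_{-1,\omega}}\to\frac{|\mathcal N|\,\|\check hM\|_{L^\infty_{-1,\omega}}}{D\,(4\pi D)^{d/2}}.$$

Thus both rates are attained by every nonzero nonnegative datum, in every dimension. The condition on $\omega$ holds for all weights of [BMM] except the heaviest ones for Gaussian relaxation, where it still allows all $\omega\le CM^{-s}$ with $s<1$.

Estimate (2) is used only in the density argument for Corollary 3. For nonsymmetric relaxation I do not prove higher-order expansions.

**Method.** We construct an approximate kernel $K_t$ by interior and boundary-layer expansions, in the tradition of [BLP, BSS]. Such expansions control $P_t$ only on smooth functions. To reach the Green function we show that $E_t=P_t-K_t$ satisfies
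$$E_{2t}=E_t^2+\mathcal O(t^{-n/2}).$$
The qualitative fact $\|E_t\|\to0$ then improves itself to the full rate. The formula for $h$, and the use of the first and last time intervals to produce boundary factors, follow the theory of conditioned walks [DW, GLL].

**Conventions.** The letter $N$ is an arbitrarily large exponent. The letter $W$ denotes a function $C\langle v\rangle^k$, where $C,k$ may depend on $N$, $n$ and the model, and may change from line to line. Unmarked norms are $L^2$ norms or $L^2$ operator norms. We write $\Pi g=\mu(g)$ for the velocity average and $\mathcal G=v\cdot\nabla_x+L$. Every statement also applies to the checked objects.

## 2. The free process

Let $P^0_t$ be the semigroup without killing. The operator $L$ is self-adjoint with spectral gap $\gamma$. It acts bijectively on the mean-zero polynomials of degree at most $j$, for each $j$. For $k\ge2$ and $t>0$,
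$$\mathbb E_z\langle V_t\rangle^k\le C(1+e^{-ct}\langle v\rangle^k),\qquad \mathbb E_z\sup_{s\le t}|X_s-x|^k\le C\langle v\rangle^kt^{k/2}. \tag{4}$$
The first bound is immediate in each model and implies the second for $t\le1$. For $t\ge1$, apply Burkholder's inequality at integer times to the martingale $X_t+V_t/\gamma$. Bound the maxima of $|V_j|^k$ and $(\int_j^{j+1}|V|)^k$ by their sums.

Minkowski's inequality gives $\|P_t^0g\|_{L^2_x}\le e^{tL}\|g\|_{L^2_x}$ pointwise in $v$. Hence
$$\|1_{|v|>\lambda}P^0_t\|\le\mu(|v|>\lambda)^{1/2}+e^{-\gamma t}. \tag{5}$$

The next lemma is the mode-by-mode hypocoercivity estimate of [BDMMS].

**Lemma 4.** On $L^2(\mu)$, the semigroup $S^\xi_t=e^{t(L+i\xi\cdot v)}$ satisfies
$$\|S^\xi_t\|\le Ce^{-ct(|\xi|^2\wedge1)},\qquad\|(I-\Pi)S_t^\xi\|\le e^{-\gamma t}+C|\xi|.$$

*Proof.* Let $g=S^\xi_tg_0$, $a=\mu(g)$, $g^\perp=g-a$ and $j=\mu(\xi\cdot v\,g)$. Then $|j|\le\sigma|\xi|\|g^\perp\|$ and
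$$(\|g\|^2)'\le-2\gamma\|g^\perp\|^2,\qquad a'=ij,\qquad j'=-\gamma j+i\sigma^2|\xi|^2a+O(|\xi|^2\|g^\perp\|).$$
It follows that
$$(\operatorname{Im}j\bar a)'\ge\tfrac12\sigma^2|\xi|^2|a|^2-C\langle\xi\rangle^2\|g^\perp\|^2.$$
For small $\eta>0$, the quantity $\|g\|^2-\eta\langle\xi\rangle^{-2}\operatorname{Im}j\bar a$ is therefore comparable to $\|g\|^2$ and decays at rate $c(|\xi|^2\wedge1)$. The second bound follows from $(\|g^\perp\|^2)'\le-2\gamma\|g^\perp\|^2+2|a||j|$. ∎

**Lemma 5.** For large $t$, $P_t=A_t+B_t$ with nonnegative kernels. The measure $A_t(z,\cdot)$ has a density $a_t(z,\cdot)$ with respect to $m$, and
$$\int a_t(z,\cdot)^3\,dm\le Ct^{-d},\qquad\|B_t\|\le Ce^{-ct},\qquad B_t1+B_t^*1\le Ce^{-ct}\langle v\rangle.$$
In particular $\|a_t(z,\cdot)\|\le Ct^{-d/4}$.

*Proof.* **(FP)** Take $A_t=1_{|v|\le e^t}P_t$. For $|v|\le e^t$, the law of $V_t$ has $\mu$-density at most $Ce^{|w|}$. Given $V_t$, the free position is Gaussian with covariance $(2t-4\tanh\frac t2)\mathrm{Id}$. This gives the first bound. The others follow from (4) and (5).

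**(LB)** Take $B_t=0$. First brackets of spherical vector fields with $v\cdot\nabla_x$ span the spatial directions $v^\perp$, and second brackets add $v$. By Hörmander's theorem, in the form [IK], the free transition density is jointly smooth. Translation invariance and finite speed then show that $p^0_1$ is bounded, with bounded support in $x-y$.

Plancherel's theorem and Lemma 4 give $\|p^0_t(z,\cdot)\|^2\le Ct^{-d/2}$, and likewise for the adjoint. Chapman–Kolmogorov gives $p^0_{2t}\le Ct^{-d/2}$.

**(R)** Divide $[0,t]$ into blocks of length 3. Call a block successful if its first and last thirds contain a jump and its middle third does not. Outside an event of probability $Ce^{-ct}$ there are at least $J=\lceil c't\rceil$ successes. Let $B_t$ be the contribution of the exceptional event. Given the jump times, the free evolution is a product of transports and projections $\Pi$, so both it and its adjoint are Markov. This proves the bounds on $B_t$.

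On the complementary event there are $J$ complete flights of durations $s_i\ge1$. Given the jump times, their velocities are independent with law $\mu$. They are also independent of all other velocities, including $V_t$, which has law $\mu$. By Fourier inversion and Hölder's inequality, the conditional $m$-density of the free process at time $t$ is at most
$$\int\prod_{i=1}^J|\hat\mu(s_i\xi)|\,d\xi\le\int|\hat\mu|^J\,d\xi\le CJ^{-d/2}.$$
For the last step, $|\hat\mu|\le e^{-c|\xi|^2}$ near 0. Also $\hat\mu\in L^r$ forces $\hat\mu\to0$ at infinity, and hence $\sup_{|\xi|\ge\eta}|\hat\mu|<1$ for each $\eta>0$. ∎

## 3. Exit estimates and the Milne problem

**Lemma 6.** We have $\tau<\infty$ almost surely. For $k\ge3$, the variable
$$Y_k=\langle V_\tau\rangle^k+\int_0^\tau\langle X^1_s\rangle^{-3}\langle V_s\rangle^k\,ds$$
satisfies $\mathbb E_zY_k\le C\langle v\rangle^k$ and $\mathbb E_zY_k^2\le W$. For all $k,N$ and $t>0$,
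$$\mathbb E_z\Big[\langle V_t\rangle^k\big\langle(X_t-x)/\sqrt t\big\rangle^N;\ \tau>t\Big]\le W\theta_t(x). \tag{6}$$

*Proof.* Let $\chi$ be a quadratic polynomial with $L\chi=D-v_1^2/\gamma$. For $\psi=\psi(x_1)$, put $\Psi=\psi+\psi'v_1/\gamma+\psi''\chi$. Then
$$\mathcal G\Psi=D\psi''+\psi'''v_1\chi. \tag{7}$$

*Bounds on $Y_k$.* Let $r=x_1+r_0$ with $r_0\ge1$. Take $\psi=-1/r$ and
$$\Theta=\langle v\rangle^{k+3}(r+6\langle v\rangle)^{-3},\qquad\text{so that}\qquad(7r)^{-3}\langle v\rangle^k\le\Theta\le\langle v\rangle^k.$$
We have $|v_1\partial_1\Theta|\le\Theta/2$. Also $L\Theta\le-\Theta+C_0r^{-3}$, with $C_0$ independent of $r_0$. This is immediate for (R) and (LB). For (FP) it follows from $L\Theta\le(-k+C\langle v\rangle^{-2})\Theta$.

Let $\delta=2D/C_0$. For $r_0$ large,
$$\mathcal G(\Psi+\delta\Theta)\le-\tfrac\delta2\Theta+Cr^{-4}\langle v\rangle^3\le-\tfrac\delta4\Theta.$$
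Since $|\Psi|\le C(1+\Theta^{2/3})$, there is a constant $C_1$ with
$$\tfrac\delta2\Theta\le\Psi+\delta\Theta+C_1\le C\langle v\rangle^k.$$
Dynkin's formula and Fatou's lemma give $\mathbb E_zY_k\le C\langle v\rangle^k$, with the first term of $Y_k$ read as 0 if $\tau=\infty$.

For $I=\int_0^\tau F(Z_s)\,ds$ with $F\ge0$, the Markov property gives
$$\mathbb E_zI^2=2\,\mathbb E_z\int_0^\tau F(Z_s)\,\mathbb E_{Z_s}I\,ds.$$
Hence $\mathbb E_zY_k^2\le C\,\mathbb E_zY_{2k}\le W$.

*Survival.* Let $t\ge1$, $\varepsilon=t^{-1/2}$ and $\psi=e^{-\varepsilon x_1}$. By (7), $|(\mathcal G-D/t)\Psi|\le C\varepsilon^3\langle v\rangle^3$. Also $|\Psi-\psi|\le C\varepsilon\langle v\rangle^2$. Dynkin's formula for $e^{-Ds/t}\Psi(Z_s)$, together with (4) and the bound on $Y_3$, gives
$$1-\mathbb E_ze^{-D\tau/t}\le\varepsilon(x_1+C\langle v\rangle^3).$$
Thus $\mathbb P_z(\tau>t)\le W\theta_t$ for all $t>0$, and $\tau<\infty$. The Markov property at time $t/2$ and (4) then give (6) for $N=0$.

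For $N\ge2$, let $\eta(t)=\mathbb E_z[|X_t-x|^N;\tau>t]^{1/N}$. The Markov property at $t/2$, (4) and the case $N=0$ give
$$\eta(t)\le\eta(t/2)+W\sqrt t\,\theta_t^{1/N}.$$
Since $\theta_{t/2^i}\le2^{i/2}\theta_t$, iteration gives $\eta(t)\le W\sqrt t\,\theta_t^{1/N}$. This is (6) for $k=0$. The general case follows by Cauchy–Schwarz. ∎

For nonsmooth $g$, the equation $\mathcal Gg=F$ will mean that $g(Z_{t\wedge\tau})-\int_0^{t\wedge\tau}F(Z_s)\,ds$ is a martingale for every starting point. Since $X$ is absolutely continuous, the usual product rule holds when $g$ is multiplied by a smooth function of $(t,x)$ that is bounded with bounded derivatives.

A *layer* is a measurable function $b(x_1,v)$, $x_1\ge0$, with $|b|\le W\langle x_1\rangle^{-N}$ for all $N$. Since $\tau=0$ when $x_1=0$, we prescribe boundary values for all $v$. No continuity at the boundary is required.

**Lemma 7.** Given a layer $F$ and a polynomial $\psi(v)$, there is a unique pair of a constant $\ell$ and a layer $b$ such that $\mathcal Gb=-F$ and $\ell+b(0,\cdot)=\psi$. It is determined by
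$$\ell+b=g:=\mathbb E_z\Big[\psi(V_\tau)+\int_0^\tau F(Z_s)\,ds\Big]. \tag{8}$$

*Proof.* Optional stopping and Lemma 6 show that any solution satisfies (8), which gives uniqueness. Conversely, $g$ satisfies $|g|\le W$, $\mathcal Gg=-F$ and the boundary condition. It remains to prove rapid convergence to a constant. We use the energy method of [BCN].

Test the martingale identity against a smooth function compactly supported in $\{x_1>0\}$, and let $t\to0$. On its support $\mathbb P_z(\tau\le t)=O(t^N)$ by (4). We obtain $v_1\partial_1g+Lg=-F$ in distributions. Therefore
$$\mu(v_1g)'=-\mu(F),\qquad\mu(v_1^2g)'=\gamma\mu(v_1g)-\mu(v_1F).$$
The function $\mu(v_1g)$ converges faster than any power, and its limit is zero because $\mu(v_1^2g)$ is bounded. So there is a constant $\ell$ such that $b=g-\ell$ satisfies $\mu(v_1^2b)=O(x_1^{-N})$. In $L^2(\mu)$ this implies
$$\|b\|^2\le C\|b-\mu(b)\|^2+O(x_1^{-N}).$$

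For the next computation, mollify $b$ and $F$ in $x_1\ge1$. The equation then shows that $b(x_1,\cdot)$ is in the domain of $L$. All bounds below are uniform in the mollification. The flux $J=\mu(v_1b^2)$ satisfies
$$J'=-2\mu(bLb)-2\mu(bF)\ge c\|b\|^2-O(x_1^{-N}).$$
It is bounded, and Hölder's inequality with $|b|\le W$ gives $|J|\le C_\eta\|b\|^{2-2\eta}$ for every $\eta\in(0,1)$. Hence $I(r)=\int_r^\infty\|b\|^2\,dx_1$ is finite, $J\to0$ along a sequence, and
$$I(r)\le C_\eta\|b(r,\cdot)\|^{2-2\eta}+O(r^{-N}).$$
Apply this at a point of $[r,2r]$ where $\|b\|^2\le I(r)/r$. We get
$$I(2r)\le C_\eta\big(I(r)/r\big)^{1-\eta}+O(r^{-N}).$$
Taking $\eta$ small, $I(r)=O(r^{-s})$ implies $I(r)=O(r^{-s-1/2})$. So $I(r)=O(r^{-N})$ for all $N$, and we may remove the mollification.

For the pointwise bound, let $x_1$ be large, take $t=x_1$, and write
$$b(z)=\mathbb E_z\Big[b(Z_{t\wedge\tau})+\int_0^{t\wedge\tau}F(Z_s)\,ds\Big].$$
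By (4), Lemma 6 and Cauchy–Schwarz, the event $\sup_{s\le t}|X_s-x|>x_1/2$ contributes at most $Wx_1^{-N}$. On its complement $\tau>t$, and the integral of $F$ also contributes at most $Wx_1^{-N}$. By Lemma 5 the remaining term is at most
$$We^{-ct}+Ct^{-d/4}x_1^{(d-1)/2}I(x_1/2)^{1/2}\le Wx_1^{-N}.\qquad∎$$

## 4. The approximate kernel

In Sections 4 and 5, $n\ge1$ is arbitrary for symmetric models, and $n=1$ otherwise.

### 4.1 Construction

There are unique formal power series $u(\zeta,v)=1+\cdots$ and $\Lambda(\zeta)$ in $\zeta=(\zeta_1,\dots,\zeta_d)$, the first with coefficients polynomial in $v$, such that
$$(L+v\cdot\zeta)u=\Lambda(\zeta)u,\qquad\mu(u^2)=1. \tag{9}$$
Indeed, at each degree the solvability condition for $L$ determines the term of $\Lambda$. The equation then determines the term of $u$ up to its mean, which the normalisation fixes. The first terms are
$$u=1+v\cdot\zeta/\gamma+\cdots,\qquad\Lambda=D\,\zeta\cdot\zeta+\cdots.$$

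Suppose the model is symmetric. By uniqueness, $\Lambda$ is even in each variable and $u$ is invariant under each map $(\zeta_i,v_i)\mapsto(-\zeta_i,-v_i)$. We seek series
$$\ell(\zeta)=\sum_{\alpha_1\text{ odd}}\ell_\alpha\zeta^\alpha,\qquad b(\zeta)=\sum_{\alpha_1\text{ odd}}b_\alpha(x_1,v)\zeta^\alpha,$$
with constants $\ell_\alpha$ and layers $b_\alpha$. Writing $c(\zeta,v)=u\,e^{\ell(\zeta)}=\sum c_\alpha(v)\zeta^\alpha$, we require
$$\mathcal Gb+(v'\cdot\zeta'-\Lambda)b=0,\qquad b_\alpha(0,\cdot)+c_\alpha=0\quad(\alpha_1\text{ odd}). \tag{10}$$

Proceed by induction on $|\alpha|$. The first equation prescribes $\mathcal Gb_\alpha$ as a known layer, and $c_\alpha-\ell_\alpha$ is a known polynomial. Lemma 7 determines $(\ell_\alpha,b_\alpha)$ uniquely.

By uniqueness, $\ell$ and $b$ are invariant under $(\zeta_j,v_j)\mapsto(-\zeta_j,-v_j)$ for $j\ge2$. In particular $\ell(-\zeta)=-\ell(\zeta)$. Since $\check c(\zeta,v)=c(\zeta,-v)$, we obtain
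$$\mu\big(\check c(-\zeta,\cdot)\,c(\zeta,\cdot)\big)=\mu(u^2)=1. \tag{11}$$
For nonsymmetric models we construct only the terms $\alpha=e_1$ of $\ell$ and $b$, in the same way.

Define
$$\mathcal I_n\phi(x,v)=\sum_{|\alpha|\le n+1}c_\alpha(v)\,\partial^\alpha\phi(x)+\sum_{|\alpha|\le n,\ \alpha_1\text{ odd}}b_\alpha(x_1,v)\,\partial^\alpha\phi(0,x'). \tag{12}$$

Let $\Lambda_n$ be the truncation of $\Lambda$ at degree $n+1$. For $n\ge3$, subtract $C(-\zeta\cdot\zeta)^{n+1}$, with $C$ so large that $\Lambda_n(i\xi)\le-D|\xi|^2/2$. Let $\Gamma^n_t$ have Fourier transform $e^{t\Lambda_n(i\xi)}$. Put
$$q_t^n(x,y)=\Gamma^n_t(x-y)-\Gamma_t^n(x-\bar y),\qquad K_t=(\mathcal I_n\otimes\check{\mathcal I}_n)\,q_t^n,$$
where $\mathcal I_n$ acts in $x$ and $\check{\mathcal I}_n$ in $y$.

For $n\le2$ we have $q^n_t=q_t$. In general $t^{d/2}\Gamma^n_t(\sqrt t\,\cdot)=\Gamma_1+O(1/t)$ in the Schwartz space for $t\ge1$. The kernels $q_t^n$ form a symmetric semigroup on $\mathbb R^d_+$. From now on we write $\mathcal I=\mathcal I_n$.

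### 4.2 Action on smooth functions

Let $t\ge1$, $\varepsilon=t^{-1/2}$, $\theta=\theta_t$ and $\rho_a(x)=\langle\varepsilon(x-a)\rangle$. Note that $\theta\ge\varepsilon$. Write $F=O_a(\eta)$ if $|F|\le\eta W\rho_a^{-N}$ for all $N$. By (6),
$$P_s(W\rho_a^{-N})\le W\theta_s\,\rho_a^{-N}\qquad(0<s\le6t). \tag{13}$$

A *bump at $a$* is a smooth function $\phi$, odd in $x_1$, such that
$$|\partial^\alpha\phi|\le C_{\alpha,N}\,\varepsilon^{|\alpha|}\rho_a^{-N}\quad\text{on }\{x_1\ge0\},\quad\text{for all }\alpha,N.$$
Each estimate below is uniform in $t$ and $a$, and depends linearly on finitely many $C_{\alpha,N}$. By oddness,
$$\partial^\alpha\phi=O_a\big(\varepsilon^{|\alpha|}(1\wedge\varepsilon x_1)\big)\quad\text{if }\alpha_1\text{ is even}. \tag{14}$$
In layer terms we use $\rho_a(0,x')^{-N}\le C\langle x_1\rangle^N\rho_a(x)^{-N}$. In particular,
$$\mathcal I\phi=\phi+O_a(\varepsilon)=O_a(\theta). \tag{15}$$

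**Lemma 8.** Let $\phi_s$, $0\le s\le t$, be bumps at $a$, uniformly in $s$, with $\partial_s\phi_s=\Lambda_n(\partial)\phi_s$. Then
$$P_t\mathcal I\phi_0=\mathcal I\phi_t+O_a(\varepsilon^n\theta).$$

*Proof.* Put $U_s=\mathcal I\phi_s$. By (9), the first sum in (12) contributes to $(\mathcal G-\partial_s)U_s$ only derivatives of $\phi_s$ of order at least $n+2$. By (10), the second contributes layers times derivatives of order at least $n+1$. At $x_1=0$, the terms with $\alpha_1$ even vanish, and the other terms with $|\alpha|\le n$ cancel. Thus
$$(\mathcal G-\partial_s)U_s=O_a\big(\varepsilon^{n+2}+\varepsilon^{n+1}\langle x_1\rangle^{-3}\big),\qquad U_s|_{x_1=0}=O_a(\varepsilon^{n+1}).$$

Apply Dynkin's formula to $U_{t-s}(Z_s)$ up to time $t\wedge\tau$. With $S=1+\varepsilon\sup_{s\le t}|X_s-x|$, and using (13), we get for some $k$
$$|P_tU_0-U_t|\le\Big(W\varepsilon^{n+2}\int_0^t\theta_s\,ds+C\varepsilon^{n+1}\mathbb E_z[S^NY_k]\Big)\rho_a^{-N}.$$
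Here $\int_0^t\theta_s\,ds\le2t\theta$. Also $\mathbb E_z[S^NY_k]\le W$ by Cauchy–Schwarz, (4) and Lemma 6. Since $\varepsilon\le\theta$, the lemma follows. ∎

**Lemma 9.** If $\phi$ and $\psi$ are bumps at $a$ and $\tilde a$, then
$$\mathcal B(\psi,\phi):=\int\check{\mathcal I}\psi\;\mathcal I\phi\,dm=\int_{\mathbb R^d_+}\psi\phi\,dx+O\big(\varepsilon^{n-d}\rho_a(\tilde a)^{-N}\big).$$

*Proof.* For $n=1$ this follows from (15), so assume the model is symmetric.

In the product of the two polynomial parts, integrate by parts to move all derivatives onto $\phi$. By (11), the interior integral is $\int\psi\phi$ up to terms with at least $n+2$ derivatives. In each term containing a layer, expand the smooth factors by Taylor's formula at $x_1=0$ and integrate in $(x_1,v)$. This gives
$$\mathcal B(\psi,\phi)=\int\psi\phi+\sum_{j\le n-2}\mathcal B_j(\psi,\phi)+O\big(\varepsilon^{n-d}\rho_a(\tilde a)^{-N}\big). \tag{16}$$
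Here $\mathcal B_j$ is a linear combination, with coefficients independent of $\varepsilon$, of the integrals
$$\int_{x_1=0}\partial_1^l\psi\;\partial^\alpha\phi\,dx',\qquad l+|\alpha|=j,\quad l\text{ and }\alpha_1\text{ odd}.$$
These have size $\varepsilon^{j+1-d}$. We claim that every $\mathcal B_j$ in (16) vanishes.

Suppose not, and let $j$ be the least index with $\mathcal B_j\ne0$. Take Schwartz functions $\Psi,\Phi$, odd in $x_1$. Evolve $\psi_0=\Psi(\varepsilon\cdot)$ and $\phi_0=\Phi(\varepsilon\cdot)$ by $\partial_s=\Lambda_n(\partial)$. Lemma 8 and $P_t^*=\check P_t$ give
$$\mathcal B(\psi_0,\phi_t)=\mathcal B(\psi_t,\phi_0)+O(\varepsilon^{n-d}).$$
Also $\int\psi_0\phi_t=\int\psi_t\phi_0$ exactly. Insert (16), divide by $\varepsilon^{j+1-d}$ and let $\varepsilon\to0$. We obtain
$$\mathcal B_j(\Psi,e^{D\Delta}\Phi)=\mathcal B_j(e^{D\Delta}\Psi,\Phi).$$

In Fourier variables,
$$\mathcal B_j(\Psi,\Phi)=\int\beta(\eta_1,\xi)\,\hat\Psi(\eta_1,-\xi')\,\hat\Phi(\xi)\,d\eta_1\,d\xi,$$
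where $\beta$ is a polynomial odd in $\eta_1$ and in $\xi_1$. The function $\beta\,(e^{-D\xi_1^2}-e^{-D\eta_1^2})e^{-D|\xi'|^2}$ has the same parities and integrates to zero against all these products. It therefore vanishes. So $\beta=0$, a contradiction. ∎

Let $Q_t$ be the operator with kernel $q_t$.

**Proposition 10.** We have $K_t=\mathcal O(1)$ and $\|K_t-Q_t\Pi\|\le C\varepsilon$. For $t\le r\le2t$, each of
$$P_tK_r-K_{t+r},\qquad K_rP_t-K_{t+r},\qquad K_tK_t-K_{2t}$$
is $\mathcal O(\varepsilon^n)$ and has operator norm at most $C\varepsilon^n$.

*Proof.* By Young's inequality, a kernel bounded by $\eta\,W(v)W(w)\,\varepsilon^d\rho_x(y)^{-d-1}$ has operator norm at most $C\eta$.

For $x_1\ge0$ and $s\in[t,3t]$, the function $\partial_x^\alpha q^n_s(x,\cdot)$ is $\varepsilon^{d+|\alpha|}$ times a bump at $x$. By (15),
$$x\mapsto[\check{\mathcal I}q^n_s(x,\cdot)](\tilde z) \tag{17}$$
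satisfies the bounds of a bump at $y$, multiplied by $\varepsilon^dW(w)\theta(y)$. The same holds with the variables exchanged.

Applying (15) in both variables, and comparing $\Gamma^n_t$ with $\Gamma_t$, gives the first two claims. Lemma 8 applied to (17) gives the estimate for $P_tK_r$, and its checked version gives that for $K_rP_t$. Lemma 9, applied to (17) and its counterpart in the other variable, gives the last estimate because $q^n_t$ is a semigroup. ∎

## 5. From the approximate kernel to the Green function

Put $E_t=P_t-K_t$. This section constructs $p_t$ and $R_t$ and proves
$$p_t=K_t+\mathcal O(t^{-n/2}), \tag{18}$$
which contains Theorem 1(b).

### Step 1: $\|E_t\|\to0$

Extend functions by zero to $x_1\le0$. Let $r=t^{3/4}$ and $T=P^0_rP_{t-r}-P_t$. This kernel counts paths that meet $\{x_1\le0\}$ during $[0,r]$ but not during $[r,t]$. So $0\le T\le P_t^0$.

On such paths $X^1_r\le2\sup_{s\le r}|X_s-x|$. The Markov property, (4) and (6) give $T1\le W\sqrt{r/t}$. Since $|Tg|^2\le(T1)\,P_t^0|g|^2$, we have $\|1_{|v|\le\lambda}T\|\to0$ for each fixed $\lambda$. Together with (5), this gives $\|T\|\to0$.

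Choose an integer $j$ such that $s=t/(2^j-1)$ is comparable to $\sqrt t$. Let $Q^0_s=e^{sD\Delta}$ on $\mathbb R^d$. By Lemma 4,
$$\|(I-Q_s^0\Pi)P^0_r\|\le C\sup_\xi\min\big\{e^{-cr(|\xi|^2\wedge1)},\ e^{-\gamma r}+|\xi|+s|\xi|^2\big\}.$$
Splitting at $|\xi|=t^{-1/3}$ shows that this tends to zero. Hence $\|(I-Q_s^0\Pi)P_t\|\to0$.

If $g$ vanishes on $x_1\le0$ and $\tilde g=(I-Q^0_s\Pi)g$, then
$$(I-Q_s\Pi)g(x,v)=\tilde g(x,v)-\tilde g(\bar x,v)\qquad(x_1>0).$$
So $\|(I-Q_s\Pi)P_t\|\to0$ as well.

Now $P_t=P_sP_{2s}\cdots P_{2^{j-1}s}$, and each factor is a contraction. Applying Proposition 10 to each factor gives $\|K_sP_t-K_{t+s}\|\le Cs^{-n/2}$. Finally $\|Q_{t+s}-Q_t\|\le s/t$ by the spectral theorem. Therefore, in operator norm,
$$P_t=Q_s\Pi P_t+o(1)=K_sP_t+o(1)=K_{t+s}+o(1)=K_t+o(1).$$

### Step 2: $\|E_t\|\le C\varepsilon^n$

Expand $E_t^2=P_{2t}-P_tK_t-K_tP_t+K_tK_t$. Proposition 10 gives
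$$E_{2t}=E_t^2+\mathcal O(\varepsilon^n). \tag{19}$$
By Step 1 there is $t_1$ such that $\|E_t\|\le2^{-1-n/2}$ for $t\ge t_1$. Then $\eta(t)=t^{n/2}\|E_t\|$ satisfies $\eta(2t)\le\eta(t)/2+C$. It is bounded on $[t_1,2t_1]$, hence on $[t_1,\infty)$.

### Step 3: pointwise bounds

Let $e_z=E_t^*a_t(z,\cdot)$. By Lemma 5 and Step 2, $\|e_z\|\le C\varepsilon^{n+d/2}$.

We also have $\|\rho_x^{2N}e_z\|\le W\varepsilon^{d/2}$. To see this, treat the two terms of $E_t$ separately. By (13), $A_tK_t=\mathcal O(1)$, which gives the bound for that term. The density $\pi=P_t^*a_t(z,\cdot)$ satisfies $\int\pi^3\,dm\le C\varepsilon^{2d}$, because $P_t^*$ contracts $L^3(m)$. Also $\pi\,m\le P_{2t}(z,\cdot)$. So by (4),
$$\int\pi^2\rho_x^{4N}\,dm\le\Big(\int\pi^3\,dm\Big)^{1/2}\Big(\int\pi\rho_x^{8N}\,dm\Big)^{1/2}\le W\varepsilon^d.$$

Interpolating the two bounds gives $\|\rho_x^Ne_z\|\le W\varepsilon^{(n+d)/2}$. The same estimate, centred at $y$, holds for $\check e_{\tilde z}=E_t\check a_t(\tilde z,\cdot)$.

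The operator $A_tE_t^2\check A_t^*$ has kernel $\int e_z\check e_{\tilde z}\,dm$. Since $\rho_x(y)\le2\rho_x\rho_y$ at every point, this kernel is bounded by
$$W(v)W(w)\,\varepsilon^{n+d}\rho_x(y)^{-N}.$$
By (13), composing with $P_t$ on both sides supplies the two boundary factors:
$$P_tA_tE_t^2\check A_t^*P_t=\mathcal O(\varepsilon^n). \tag{20}$$

Let $p_{6t}$ be the kernel of $P_tA_tP_{2t}\check A_t^*P_t$. It is nonnegative and independent of $n$. The rest of $P_{6t}$ is
$$R_{6t}=P_tB_tP_{4t}+P_tA_tP_{2t}\check B_t^*P_t.$$
It is nonnegative and satisfies the bounds of Theorem 1, by Lemma 5 and (4).

By (19), $P_{2t}=K_{2t}+E_t^2+\mathcal O(\varepsilon^n)$. Using (13) and (20),
$$p_{6t}=P_tA_tK_{2t}\check A_t^*P_t+\mathcal O(\varepsilon^n).$$
Cauchy–Schwarz, Lemma 5 and (13) give $B_t(W\rho_a^{-N})\le We^{-ct}\rho_a^{-N}$. We may therefore replace $A_t$ and $\check A_t^*$ by $P_t$ at a cost $\mathcal O(e^{-ct})$. Two applications of Proposition 10 give
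$$p_{6t}=P_{2t}K_{2t}P_{2t}+\mathcal O(\varepsilon^n)=K_{6t}+\mathcal O(\varepsilon^n).$$
This proves (18). ∎

## 6. Harmonic coordinates

### 6.1 The functions $h$ and $h_j$

Since $c_{e_1}=v_1/\gamma+\ell_{e_1}$, formulas (8) and (10) identify the function in (3) as
$$h=x_1+c_{e_1}+b_{e_1}.$$
Thus $\mathcal Gh=0$, $h$ vanishes at $x_1=0$, and $P_th=h$. In particular $\int hf_t\,dz$ is conserved. Lemma 6 with $k=3$ gives $|h-x_1|\le C\langle v\rangle$.

By (6), $h=P_th\ge-CP_t\langle v\rangle\to0$, so $h\ge0$. From any interior point the killed process reaches $\{x_1>C\langle v\rangle\}$ with positive probability. For (R) one early jump suffices, and for the diffusions this follows from the support theorem. Hence $h>0$ for $x_1>0$.

Suppose the model is symmetric and $j\ge2$. Put
$$\beta_j=c_{e_1+e_j}+b_{e_1+e_j},\qquad\tilde h_j=x_1v_j/\gamma+\beta_j.$$
Then $|\beta_j|\le W$, and $\tilde h_j$ is odd in $v_j$ and vanishes at $x_1=0$. The coefficients of $\zeta_1\zeta_j$ in (9), multiplied by $e^{\ell(\zeta)}$, and in (10) give
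$$Lc_{e_1+e_j}=-v_1v_j/\gamma-v_jc_{e_1},\qquad\mathcal Gb_{e_1+e_j}=-v_jb_{e_1}.$$
Hence $\mathcal G\tilde h_j=-v_jh$, and
$$\tilde h_j=P_t\tilde h_j+\int_0^tP_s(v_jh)\,ds.$$

Let $T_j$ be the first jump time in (R), and the first zero of $V^j$ in (FP) and (LB). In each case $\mathbb P_z(T_j>s)\le We^{-cs}$. If $F(x_1,v)$ is odd in $v_j$, reflecting $V^j$ from time $T_j$ onward gives
$$P_sF(z)=\mathbb E_z[F(Z_s);\ s<\tau\wedge T_j].$$
It follows from (4) that $P_t\tilde h_j\to0$. Hölder's inequality and $P_sh=h$ also give
$$|P_s(v_jh)|\le h^{1-1/N}\,\mathbb E_z\big[|V_s|^Nh(Z_s);\,s<\tau\wedge T_j\big]^{1/N}\le h^{1-1/N}\big(W(1+x_1)e^{-cs}\big)^{1/N}.$$
So the integral in (3) converges and $h_j=\tilde h_j$. We also obtain the first of the bounds
$$h\,\langle H-x\rangle^N\le W(1+x_1),\qquad(1\wedge\varepsilon h)\,\langle H-x\rangle^N\le W\theta. \tag{21}$$
The second follows from the first, because $1+x_1\le W(1+h)$ and
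$$(1\wedge\varepsilon h)(1+h)/h\le\varepsilon+(1\wedge\varepsilon h)\le W\theta.$$
For nonsymmetric models $|H-x|\le W$, so (21) is immediate.

### 6.2 Proof of Theorem 1(a)

Take $n=2\kappa$.

**Lemma 11.** If $\phi$ is a bump at $a$, then $\phi(H)=\mathcal I\phi+O_a(\varepsilon^n\theta)$.

*Proof.* Write $\equiv$ for equality modulo $O_a(\varepsilon^n\theta)$. If $n=1$, both sides are $\equiv\phi+(h-x_1)\partial_1\phi$, by (14) and Taylor's formula.

Let $n=2$. By (14) and $\theta\ge\varepsilon$, all third derivatives are negligible. So are all second derivatives except $\partial_1\partial_j\phi$, $j\ge2$. In the layer terms we may replace $(0,x')$ by $x$. Hence
$$\mathcal I\phi\equiv\phi+(h-x_1)\partial_1\phi+\sum_{j\ge2}\Big(\frac{v_j}\gamma\partial_j\phi+\beta_j\partial_1\partial_j\phi\Big). \tag{22}$$

Set
$$\psi_j(r)=r^{-1}\partial_j\phi(r,x')=\int_0^1\partial_1\partial_j\phi(\lambda r,x')\,d\lambda.$$
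Use the integral when $\varepsilon r\le1$ and the quotient otherwise. With $\rho_a$ evaluated at $(r,x')$, this gives
$$|\psi_j(r)-\partial_1\partial_j\phi(r,x')|\le C\varepsilon^2(1\wedge\varepsilon r)\rho_a^{-N},\qquad|\psi_j'(r)|\le\frac{C\varepsilon^3}{1+\varepsilon r}\,\rho_a^{-N}.$$

Taylor's formula in the tangential variables, with (14) and (21), gives
$$\phi(H)\equiv\phi(h,x')+\sum_{j\ge2}h_j\psi_j(h).$$
By (14), $\phi(h,x')\equiv\phi+(h-x_1)\partial_1\phi$. Since $|h_j|\le W(1+x_1)$ and $|h-x_1|\le W$, the bounds on $\psi_j$ give
$$h_j\psi_j(h)\equiv h_j\psi_j(x_1)=\frac{v_j}\gamma\partial_j\phi+\beta_j\psi_j(x_1)\equiv\frac{v_j}\gamma\partial_j\phi+\beta_j\partial_1\partial_j\phi.$$
This agrees with (22). ∎

Apply Lemma 11 to the function (17) with $s=t$. It gives
$$K_t(z,\tilde z)=[\check{\mathcal I}q_t(H(z),\cdot)](\tilde z)+\mathcal O(\varepsilon^n).$$
The function $q_t(H(z),\cdot)$ is $\varepsilon^d(1\wedge\varepsilon h(z))$ times a bump at $H(z)$. The checked version of Lemma 11 and (21) therefore give
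$$K_t(z,\tilde z)=q_t(H(z),\check H(\tilde z))+\mathcal O(\varepsilon^n).$$
Together with (18), this proves (a). ∎

### 6.3 Proof of Theorem 1(c)

Let $\tilde K_t$ have kernel $q_t(H,\check H)$. An error $o(1/t)$ in (a) would imply $\|P_t-\tilde K_t\|=o(1/t)$.

Fix $t$ and $\xi$. Take $\varphi\in C_c^\infty(\mathbb R^d_+)$ with $\|\varphi\|=1$, and put $g_j=j^{-d/2}\varphi(x/j)e^{i\xi\cdot x}$. The supports move away from the boundary as $j\to\infty$.

For (FP) with $V_0$ distributed as $\mu$, the increment $X_t-X_0$ is centred Gaussian with covariance $2(t-1+e^{-t})\mathrm{Id}$. Far from the boundary, $H-x\to\ell_{e_1}e_1+v$ and $\check H-y\to\ell_{e_1}e_1-w$. Dominated convergence gives
$$\int\bar g_j\,P_tg_j\,dm\to e^{-(t-1+e^{-t})|\xi|^2},\qquad\int\bar g_j\,\tilde K_tg_j\,dm\to e^{-(t+1)|\xi|^2}.$$
Taking $|\xi|^2=1/t$ yields $\liminf_{t\to\infty}t\,\|P_t-\tilde K_t\|\ge2/e$. ∎

## 7. Proofs of the corollaries

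*Proof of Corollary 2.* With $g_0=f_0/M$,
$$\frac{f_t(\tilde z)}{M(w)}=\int p_t(z,\tilde z)f_0(z)\,dz+R_t^*g_0(\tilde z).$$
The last term is at most
$$(R_t^*1)^{1/2}(\check P_tg_0^2)^{1/2}\le We^{-ct}\langle\varepsilon y\rangle^{-N}.$$
Since $\theta(x)\le\varepsilon(1+x_1)$, the error in Theorem 1(a) contributes at most $Wt^{-\kappa}\varepsilon^{d+1}\theta(y)\langle\varepsilon y\rangle^{-N}$.

For the main term, note that $q_1(a,Y)/(a_1Y_1)$ is smooth and even in $a_1$, with derivatives bounded by $C\langle a\rangle^N\langle Y\rangle^{-N}$. Scaling and Taylor's formula at $a=x_*$ give, for $a_1,Y_1\ge0$,
$$q_t(a,Y)=a_1\big[\mathcal D_t-(a'-x_*')\cdot\nabla'\mathcal D_t\big](Y-x_*)+O\big(a_1\langle a\rangle^{N+3}\varepsilon^{d+3}(1\wedge\varepsilon Y_1)\langle\varepsilon Y\rangle^{-N}\big).$$
Put $a=H(z)$ and $Y=\check H(\tilde z)$, and integrate against $f_0(z)$. The gradient term vanishes by the definition of $x_*$. By (21), the remainder is at most $W\varepsilon^{d+3}\theta(y)\langle\varepsilon y\rangle^{-N}$. ∎

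*Proof of Corollary 3.* For data as in Corollary 2, that corollary, (21) and the mean value theorem give
$$|f_t-\mathcal NF_t|\le WM\,\varepsilon^{d+3}(1+x_1)\langle\varepsilon x\rangle^{-N}.$$
The $\mathcal X$-norm of the right side is $O(t^{-\nu-1/2})$.

For general data we may assume $f_0\ge0$ by linearity. Put $f_0^j=f_01_{\{|x|\le j,\ f_0\le jM\}}$. Apply the preceding estimate to $f_0^j$ and (2) to $f_0-f_0^j$. Since $h\le C\langle x_1,v\rangle$ and $\|F_t\|_{\mathcal X}\le Ct^{-\nu}$,
$$\limsup_{t\to\infty}t^\nu\|f_t-\mathcal NF_t\|_{\mathcal X}\le C\|f_0-f_0^j\|_{L^1_1}.$$
The right side tends to zero as $j\to\infty$.

The $L^2$ constant follows by scaling from $|\check h-x_1|\le C\langle v\rangle$ and $\|\mathcal D_1\|^2_{L^2(\mathbb R^d_+)}=(2D)^{-1}(8\pi D)^{-d/2}$. The $L^\infty$ constant follows because $e^{-|x|^2/(4Dt)}$ increases to 1. ∎
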